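# Specht modules that are sums of Young modules in quantum characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donkin and Geranios classified the injective Schur modules and deduced which Specht modules are Young modules when $q\ne-1$. They left open the case $q=-1$, which includes the symmetric groups in characteristic 2. We settle this case over every field. More generally, we classify the Specht modules that are direct sums of Young modules, and give their decompositions. The main tool, valid in every quantum characteristic, is a classification of the Young modules on which the centre of the Hecke algebra acts by scalars.

## 1. Introduction

Let $K$ be a field of characteristic $p\ge0$ and let $0\neq q\in K$. We assume that $1+q+\dots+q^{l-1}=0$ for some $l\ge 2$, and take $l$ minimal. Thus $l=2$ exactly when $q=-1$. Let $H_r$ be the Hecke algebra of $\mathfrak S_r$, with Specht modules $\mathrm{Sp}(\lambda)$ and (indecomposable) Young modules $Y(\lambda)$. Let $\nabla(\lambda)$ be the Schur module and $E$ the natural module for a quantum general linear group of sufficiently large rank.

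For $p>0$, a partition is *$p$-Carter* if the $p$-adic valuation $\nu_p$ of the hook lengths is constant on each column. We put $\nu_0=0$, so that every partition is $0$-Carter. We write $\mu=\mu^0+l\bar\mu$ with $\mu^0$ being $l$-restricted.

### Previous results

Donkin and Geranios [DG1, Propositions 2.14 and 2.20] proved that $\nabla(\mu)$ is an injective polynomial module, that is, a summand of a tensor product of symmetric powers of $E$, if and only if $\bar\mu$ is $p$-Carter and

$$\mu^0\text{ is an $l$-core, and }\ \mu^0_i-\mu^0_{i+1}=l-1\ \text{ for }1\le i<\operatorname{len}\bar\mu. \tag{$*$}$$

For $l\ge3$ they deduced that these are exactly the $\mu$ for which $\mathrm{Sp}(\mu)$ is a Young module. For symmetric groups see also Hemmer [H1]. They showed that this fails for $l=2$, since $\mathrm{Sp}(3,1,1)\cong Y(3,2)$ in characteristic 2. To my knowledge, the best results for $l=2$ are the following.

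* Donkin and Geranios [DG2] decomposed several families of Specht modules into Young modules. These include $\mathrm{Sp}(a,m-1,\dots,2,1^b)$ with $a-m$ even and $b$ odd. Decomposability for hooks had been settled by Murphy [Mu] and Speyer [S].
* Over $\mathbb C$, Bessenrodt, Bowman and Sutton [BBS] proved that Specht modules of 2-separated partitions are semisimple, and decomposed them. This essentially gives (c)⇒(a) of Theorem 1 in characteristic 0.
* For symmetric groups in characteristic 2, Jiang [J] treated the trivial source Specht modules labelled by hooks or by partitions of weight 2. Hemmer [H2] proved that only hook Specht modules can have the Young module $Y(r)$ as a summand.

### New results

Put $\sigma_m=(m,m-1,\dots,1)$ and $\sigma_0=\sigma_{-1}=\varnothing$. If $\operatorname{len}\alpha+\operatorname{len}\beta\le m+1$, let $\langle m;\alpha,\beta\rangle$ be the partition obtained from $\sigma_m$ by adding $2\alpha_i$ nodes to row $i$ and $2\beta_j$ nodes to column $j$, for all $i,j$. We call these partitions *separated*. They are the 2-quotient separated partitions of James and Mathas [JM].

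Put $\operatorname{val}(h)=0$ for odd $h$, and $\operatorname{val}(h)=1+\nu_p(h/2)$ for even $h$. A dot marks objects for $q=1$, so $\dot Y(\gamma)$ is a Young module for a symmetric group over $K$.

**Theorem 1.** *Let $q=-1$. For any partition $\lambda$ the following are equivalent.*

* (a) *$\mathrm{Sp}(\lambda)$ is a direct sum of Young modules.*
* (b) *$\nabla(\lambda)$ is a summand of a tensor product of symmetric and exterior powers of $E$.*
* (c) *$\lambda=\langle m;\alpha,\beta\rangle$ for some $m\ge0$ and some $p$-Carter partitions $\alpha,\beta$.*
* (d) *Every node of even hook length lies in a row or a column on whose hook lengths $\operatorname{val}$ is constant.*

*In that case*
$$\mathrm{Sp}(\lambda)\cong\bigoplus_\gamma Y(\sigma_m+2\gamma)^{\oplus n_\gamma},\quad\text{where}\quad \operatorname{Ind}\big(\dot Y(\alpha)\boxtimes\dot Y(\beta)\big)\cong\bigoplus_\gamma\dot Y(\gamma)^{\oplus n_\gamma}.$$

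The injective Schur modules of [DG1] are the case $\beta=\varnothing$. Condition (d) is the James–Mathas hook condition, familiar from the classification of irreducible Specht modules for $l\ge3$.

**Theorem 2.** *Let $q=-1$. Then $\mathrm{Sp}(\lambda)$ is a Young module if and only if $\lambda=\langle m;\alpha,\beta\rangle$, where $\alpha,\beta$ are $p$-Carter and, up to interchanging them, one of the following holds.*

1. *$\beta=\varnothing$.*
2. *$p>0$, $\beta=(1)$, and all addable nodes of $\alpha$ have the same residue modulo $p$.*
3. *$p>0$, $\alpha=(u)$ and $\beta=(1^v)$, with $1\le v<p$ and $p\mid u+v$.*
4. *$p=2$, $\alpha=(u)$ and $\beta=(v)$ with $u\ge v\ge1$, and the least power of $2$ exceeding $v$ divides $u-v$.*

*In each case $\mathrm{Sp}(\lambda)\cong Y(\sigma_m+2(\alpha\cup\beta))$, where $\alpha\cup\beta$ has the parts of $\alpha$ and of $\beta$.*

For example, $\mathrm{Sp}(6,3,1,1)\cong Y(6,3,2)$ if $p=2$, and $\mathrm{Sp}(10,2,2,1)\cong Y(10,3,2)$ if $p=3$ and $q=-1$. Together with [DG1], Theorem 2 determines the Specht modules that are Young modules for all $K$ and $q$.

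The key to necessity is the following meaning of $(*)$ on its own.

**Theorem 3.** *For every $l\ge2$ and $p\ge0$, the centre of $H_r$ acts on $Y(\mu)$ by scalars if and only if $\mu$ satisfies $(*)$.*

The column removal in Section 3 follows the pattern of [DG1, §2], and the functor $B$ used there is a form of the Brauer construction. The idea of taking block components of tensor products of symmetric and exterior powers comes from [DG2].

## 2. Standard facts

The facts below can be found in [D] and [M]. Most are summarised in [DG1, §1] and [DG2, §2].

Let $L(\mu)$ be the simple polynomial module of highest weight $\mu$, and $I(\mu)$ its polynomial injective hull. Put $[\lambda:\mu]=[\nabla(\lambda):L(\mu)]$. This number can be computed in any rank at least the lengths of $\lambda$ and $\mu$. Its analogue for $q=1$ is written $[\lambda:\mu]^{\bullet}$. For a composition $\xi$, let $M(\xi)$ be the permutation module, and let $S^\xi E$ and $\bigwedge^\xi E$ be the tensor products of symmetric and of exterior powers.

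**(F1)** The Schur functor $f$ is exact. It sends $\nabla(\lambda)$, $I(\mu)$, $S^\xi E$, $\bigwedge^rE$ to $\mathrm{Sp}(\lambda)$, $Y(\mu)$, $M(\xi)$ and the sign module. It sends tensor products to induced outer products. The $Y(\mu)$ are pairwise non-isomorphic, and $Y(\mu)$ is projective if $\mu$ is $l$-restricted. We have $S^\xi E\cong\bigoplus_\mu I(\mu)^{\oplus\dim L(\mu)^\xi}$.

**(F2)** The class of modules with a good filtration (a $\nabla$-filtration) is closed under tensor products and summands. It contains $I(\mu)$, with $(I(\mu):\nabla(\lambda))=[\lambda:\mu]$. This number is $1$ if $\lambda=\mu$, and it vanishes unless $\lambda\trianglerighteq\mu$ and $\lambda,\mu$ have the same $l$-core. The module $\bigwedge^\eta E$ has a tilting summand $T(\eta')$ with $(T(\eta'):\nabla(\tau'))=[\tau:\eta]$ [D, 4.2(14)].

**(F3)** Steinberg's theorem: $L(\mu)\cong L(\mu^0)\otimes\dot L(\bar\mu)^F$, where $F$ is the Frobenius twist.

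**(F4)** $H_r$ is a split symmetric algebra. Its blocks are labelled by $l$-cores, or equivalently by multisets of residues. The classes $[\mathrm{Sp}(\lambda)]$ with $\lambda$ being $l$-regular are linearly independent in the Grothendieck group.

**(F5)** Let $J_k=\sum_{j<k}q^{j-k}T_{(j,k)}$ be the Jucys–Murphy elements. The element $J_k$ commutes with $H_{k-1}$, and $J_{k+1}=q^{-1}(T_kJ_kT_k+T_k)$. The centre of $H_r$ consists of the symmetric polynomials in $J_1,\dots,J_r$ [FG]. So it is generated by the coefficients of
$$Z_r(t)=\prod_{k=1}^r(1+tJ_k).$$
On $\mathrm{Sp}(\lambda)$, this acts as the scalar $\prod_{(i,j)\in\lambda}(1+t[j-i])$, where $[0]=0$ and $[c+1]=1+q[c]$.

### Characters

We use the usual symmetric functions $s_\lambda,h_k,e_k$, and write $P_k$ for the power sums. The adjoint of multiplication by $\varphi$ is $\varphi^\perp$, and $\partial=h_1^\perp$. Let $L_\mu$ be the character of $L(\mu)$, and put
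$$y_\mu=\sum_\lambda[\lambda:\mu]\,s_\lambda .$$
The bases $(y_\mu)$ and $(L_\mu)$ are dual.

Let $\mathcal Y$ be the class of direct sums of Young modules. Define $\chi$ additively on $\mathcal Y$ by $\chi(Y(\mu))=y_\mu$. Then $\chi(M(\xi))=h_\xi$, and the multiplicity of $Y(\mu)$ in $M\in\mathcal Y$ is $\langle\chi(M),L_\mu\rangle$.

By unitriangularity, the $M(\xi)$ span the split Grothendieck group of $\mathcal Y$. So the effect of an additive functor on $\chi$ can be computed on the $M(\xi)$. In particular, $\chi$ takes induced outer products to products.

The map $d:s_\lambda\mapsto[\mathrm{Sp}(\lambda)]$ is a ring homomorphism to the sum of the Grothendieck groups of the $H_r$, with the induction product. It commutes with projection to a given core and turns $\partial$ into restriction. For $M\in\mathcal Y$ we have $d\chi(M)=[M]$.

Finally, the case $q=1$ of [DG1, Proposition 2.20] gives
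$$\dot y_\alpha=s_\alpha\iff\alpha\text{ is $p$-Carter}. \tag{1}$$
This is trivial for $p=0$. For $p>0$, a $p$-Carter partition is $p$-regular, since no column contains both hook lengths $1$ and $p$.

## 3. Proof of Theorem 3

In this section $l$ is arbitrary. Call a module *central* if the centre acts on it by scalars. Summands of central modules are central. We use two functors and the Mackey formula
$$\operatorname{Res}_{H_{r-k}\otimes H_k}M(\xi)\cong\bigoplus_c M(\xi-c)\boxtimes M(c), \tag{2}$$
where $c$ runs over the compositions of $k$ with $c_i\le\xi_i$ for all $i$.

For $r=s+l$, let $H'\cong H_l$ be generated by $T_{s+1},\dots,T_{r-1}$. For an $H_r$-module $M$, put
$$M^{H'}=\bigcap_{i>s}\ker(T_i-q),\qquad M_{H'}=M\Big/\sum_{i>s}(T_i-q)M .$$
Let $BM$ be the image of $M^{H'}\to M_{H'}$. Then $B$ is an additive functor to $H_s$-modules.

**Lemma 3.1.** *The functor $B$ preserves central modules. It preserves $\mathcal Y$, and $\chi(BM)=P_l^\perp\chi(M)$ for $M\in\mathcal Y$.*

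*Proof.* Let $c$ be a composition of $l$. The invariants and coinvariants of $M(c)$ are one-dimensional. The map between them is multiplication by the Gaussian multinomial coefficient of $c$. This vanishes unless $c$ has just one nonzero part.

By (2), $BM(\xi)$ is therefore the sum of the permutation modules obtained by subtracting $l$ from one part of $\xi$. Since $P_l^\perp$ is the derivation with $h_k\mapsto h_{k-l}$, the assertions about $\mathcal Y$ follow.

Let $\theta:H_r\to H_s\otimes H'$ be the bimodule projection that kills $T_w$ for $w\notin\mathfrak S_s\times\mathfrak S_l$. Let $k>s$ and $h\in H_{k-1}$. For $j\le s$, the element $hT_{(j,k)}$ is a linear combination of elements $T_{ws_{k-1}\cdots s_j}$ with $w\in\mathfrak S_{k-1}$, where $s_i=(i,i+1)$. These permutations send $j$ to $k$, so $\theta(hT_{(j,k)})=0$. Hence $\theta(hJ_k)=\theta(h)J'_{k-s}$, where the $J'_i$ are the Jucys–Murphy elements of $H'$. By induction,
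$$\theta(Z_r(t))=Z_s(t)\prod_{i=1}^l(1+tJ'_i).$$

Let $v_0$ be the standard generator of $M(1^s,l)=H_r\otimes_{H'}K$. As an $H_s\otimes H'$-module,
$$M(1^s,l)=H_sv_0\oplus(\ker\theta)v_0 .$$
The second summand consists of the terms of (2) in which $c$ has several nonzero parts. Its invariants therefore vanish in the coinvariants. This applies to the coefficients of $(Z_r(t)-\theta(Z_r(t)))v_0$.

For any module $M$, every $v\in M^{H'}$ is the image of $v_0$ under a homomorphism. Thus
$$Z_r(t)v=\prod_{i=0}^{l-1}(1+t[i])\cdot Z_s(t)v\quad\text{in }M_{H'}[t].$$
So if $Z_r(t)$ is scalar on $M$, then $Z_s(t)$ is scalar on $BM$. ∎

**Lemma 3.2.** *If $Y(\mu)$ is central, then $\mu^0$ is an $l$-core.*

*Proof.* Put $k=|\bar\mu|$. By Lemma 3.1 and (F3), the multiplicity of $Y(\mu^0)$ in $B^kY(\mu)$ is
$$\langle y_\mu,P_l^kL_{\mu^0}\rangle=[L(\mu^0)\otimes(\dot E^{\otimes k})^F:L(\mu)]=[\dot E^{\otimes k}:\dot L(\bar\mu)]>0.$$
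So $Y(\mu^0)$ is central. It is also projective, say $Y(\mu^0)=He$, where $H=H_{|\mu^0|}$ and $e$ is a primitive idempotent.

Let $D$ be its head and let $\tau$ be a symmetrising form on $H$. There is a central element $z$ with $\tau(zh)=\operatorname{tr}(h,D)$ for all $h$. Then $z\operatorname{rad}H=0$. Also $ze\ne0$, because $\tau(ze)=1$. So $z$ acts on $He$ as a nonzero scalar and kills its radical. Hence $Y(\mu^0)$ is simple.

Its Specht filtration therefore has one factor, so $y_{\mu^0}=s_{\mu^0}$. Since $B$ kills the regular module, $P_l^\perp s_{\mu^0}=0$. By the Murnaghan–Nakayama rule, $\mu^0$ has no rim $l$-hook. ∎

**Lemma 3.3.** *If $Y(\mu)$ is central and $n=\operatorname{len}\mu$, then $Y(\mu-(1^n))$ is central.*

*Proof.* We may assume $r=|\mu|>n$. Put $\varepsilon_n=\sum_{w\in\mathfrak S_n}(-q)^{-\ell(w)}T_w$, so that $\varepsilon_nT_i=T_i\varepsilon_n=-\varepsilon_n$ for $i<n$. Regard $\varepsilon_nM$ as a module for the copy of $H_{r-n}$ on the last $r-n$ letters.

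For a composition $c$ of $n$, the space $\varepsilon_nM(c)$ is one-dimensional if all $c_i\le1$, and zero otherwise. So (2) shows that $M\mapsto\varepsilon_nM$ preserves $\mathcal Y$ and acts on $\chi$ as $e_n^\perp$. It also shows that $\varepsilon_{n+1}M(\mu)=0$, whence $\varepsilon_{n+1}Y(\mu)=0$.

Put $N=\varepsilon_nY(\mu)$. The multiplicity of $Y(\mu-(1^n))$ in $N$ is
$$\langle y_\mu,e_nL_{\mu-(1^n)}\rangle=\big[\textstyle\bigwedge^nE\otimes L(\mu-(1^n)):L(\mu)\big]=1,$$
because $\mu$ is the highest weight of this tensor product. It suffices to show that $N$ is central.

From $T_{(j,n+1)}=T_j\cdots T_{n-1}T_nT_{n-1}\cdots T_j$ we get
$$\varepsilon_n(1-J_{n+1})=\varepsilon_n\Big(1+\sum_{j=1}^n(-q)^{-(n+1-j)}T_nT_{n-1}\cdots T_j\Big)=\varepsilon_{n+1}.$$
Since $J_{n+1}$ commutes with $\varepsilon_n$, it acts as $1$ on $N$. The recursion in (F5) now shows that $J_{n+k}$ acts on $N$ as $1+qJ''_k$, where the $J''_k$ are the Jucys–Murphy elements of our copy of $H_{r-n}$. For $k\le n$, the element $J_k$ acts as $[1-k]$.

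As $Z_r(t)$ is scalar on $N$, so is $\prod_k(1+t+qtJ''_k)$. Hence all symmetric polynomials in the $J''_k$ are scalar on $N$. ∎

*Proof of Theorem 3.* Suppose that $Y(\mu)$ is central. By Lemma 3.2, $\mu^0$ is a core. Let $k=\operatorname{len}\bar\mu$, and assume $k>0$. Then $\mu_k-\mu_{k+1}\ge l$. By removing initial columns of $\mu$ we obtain a partition $\tau$ with $k$ parts and last part $l-1$.

By Lemmas 3.3 and 3.2, $\tau^0$ is an $l$-core. It also has $k$ parts and last part $l-1$. Its set of first-column hook lengths has least element $l-1$, and contains $x-l$ whenever it contains $x\ge l$. So all these hook lengths are congruent to $-1$ modulo $l$. Hence $\mu_i-\mu_{i+1}\equiv-1\pmod l$ for $i<k$, which gives $(*)$.

Conversely, assume $(*)$, and put $\kappa=\mu^0$ and $k=\operatorname{len}\bar\mu$. Let $\lambda\trianglerighteq\mu$ have core $\kappa$. Since $\lambda\supseteq\kappa$, dominance forces $\lambda_i=\kappa_i$ for $i>k$. For $i\le k$, the numbers $\lambda_i-i$ then have the same multiset of residues as the numbers $\kappa_i-i$, which decrease in steps of $l$. So $\lambda=\kappa+l\delta$ for a partition $\delta$ with at most $k$ parts. Thus $\lambda$ satisfies $(*)$. In characteristic $0$, [DG1] gives $Y(\lambda)=\mathrm{Sp}(\lambda)$ for all such $\lambda$. This settles the case $p=0$.

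If $p>0$, we may assume $K=\mathbb F_p(q)$. This is the residue field of $\mathbb Z_p[\zeta]$, where $\zeta$ is a primitive $l$-th root of unity reducing to $q$. Endomorphism rings of permutation modules commute with base change, by their double coset bases. By lifting idempotents, we lift $Y(\mu)$ to a summand of $M(\mu)$ over $\mathbb Z_p[\zeta]$.

Over the fraction field, this summand is a sum of modules $Y(\lambda)=\mathrm{Sp}(\lambda)$, where $\lambda\trianglerighteq\mu$ has core $\kappa$. By (F5), $Z_r(t)$ acts on all of them by the same scalar. So it is scalar on $Y(\mu)$. ∎

## 4. Separated partitions

From now on $q=-1$. Let $\mathrm{pr}_m$ be the projection to the part with 2-core $\sigma_m$, on modules and on symmetric functions.

Choose $a\ge\operatorname{len}\alpha$ and $b\ge\operatorname{len}\beta$ with $a+b=m+1$. Then $\langle m;\alpha,\beta\rangle$ consists of three regions: a rectangle with $a$ rows and $b$ columns, the diagram $\sigma_{a-1}+2\alpha$ to its right, and the diagram $(\sigma_{b-1}+2\beta)'$ below it.

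**Lemma 4.1.** *Let $\lambda$ have core $\sigma_m$, with $m\ge0$.*

1. *If $a+b=m+1$ and $(a+1,b+1)\notin\lambda$, then $\lambda=\langle m;\alpha,\beta\rangle$ with $\operatorname{len}\alpha\le a$ and $\operatorname{len}\beta\le b$. Hence $\lambda$ is separated if and only if $\lambda\not\supseteq\sigma_{m+2}$.*
2. *If $\lambda=\langle m;\alpha,\beta\rangle$, its subpartitions of size $|\lambda|-2$ with core $\sigma_m$ are obtained by removing a node from $\alpha$ or from $\beta$. These operations remove a horizontal and a vertical domino from $\lambda$, respectively.*

*Proof.* The core contains the $a\times b$ rectangle. Build $\lambda$ from its core by adding dominoes. Since $(a+1,b+1)\notin\lambda$, each domino lies wholly to the right of the rectangle or wholly below it.

The right-hand diagram $\tau$ starts as $\sigma_{a-1}$, whose beta-numbers $\tau_i+a-i$ (for $1\le i\le a$) are all even. Adding a domino increases one element of this set by $2$. So the beta-numbers stay even, and the final diagram has the form $\sigma_{a-1}+2\alpha$. The lower region is treated in the same way. The nodes $(a+1,b+1)$ with $a+b=m+1$ are the corners of $\sigma_{m+2}$, so (1) follows. Part (2) follows by applying (1) to the subpartition. ∎

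Let $\mathcal S_a$ be the span of the $s_\alpha$ with $\operatorname{len}\alpha\le a$. It is also spanned by the products $h_{u_1}\cdots h_{u_a}$ with $u_i\ge0$. For $m\ge-1$ and $a+b=m+1$, define $\Phi_m$ bilinearly on $\mathcal S_a\times\mathcal S_b$ by
$$\Phi_m(s_\alpha,s_\beta)=s_{\langle m;\alpha,\beta\rangle}.$$

**Lemma 4.2.** *For $\varphi\in\mathcal S_a$, $\psi\in\mathcal S_b$ and $u\ge0$,*
$$\mathrm{pr}_{m+1}\big(h_{m+1+2u}\,\Phi_m(\varphi,\psi)\big)=\Phi_{m+1}(h_u\varphi,\psi), \tag{3}$$
$$d\,\Phi_m(\varphi,\psi)=d\,\Phi_m(\varphi\psi,1). \tag{4}$$

Formula (4) is essentially the decomposition formula of [JM].

*Proof.* Let $\lambda=\langle m;\alpha,\beta\rangle$, with $\operatorname{len}\alpha\le a$ and $\operatorname{len}\beta\le b$. Suppose that $\tau/\lambda$ is a horizontal strip and that $\tau$ has core $\sigma_{m+1}$. Then $(a+2,b+1)\notin\tau$. By Lemma 4.1, $\tau=\langle m+1;\delta,\epsilon\rangle$ with $\operatorname{len}\delta\le a+1$ and $\operatorname{len}\epsilon\le b$.

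For any $\tau$ of this form and $j\le b$, we have $\tau'_j-\lambda'_j=1+2(\epsilon_j-\beta_j)$. So the horizontal strip condition on these columns says that $\epsilon=\beta$. On the other columns it says that
$$a+1-i+2\delta_i\ \ge\ a-i+2\alpha_i\ \ge\ a-i+2\delta_{i+1}\qquad(1\le i\le a),$$
that is, $\delta/\alpha$ is a horizontal strip. Finally $|\tau/\lambda|=m+1+2|\delta/\alpha|$. Pieri's rule gives (3).

Conjugating (3) gives $\mathrm{pr}_{m+1}(e_{m+1+2u}\Phi_m(\varphi,\psi))=\Phi_{m+1}(\varphi,h_u\psi)$. Therefore $\Phi_m(h_{u_1}\cdots h_{u_a},h_{v_1}\cdots h_{v_b})$ is obtained from $\Phi_{-1}(1,1)=1$ by $m+1$ steps. Each step multiplies by some $h_k$ or $e_k$ and then projects to a core. Since $q=-1$, the trivial and sign modules coincide, so $d(e_k)=d(h_k)$. Replacing each $e_k$ by $h_k$ proves (4). ∎

**Lemma 4.3.** *If $\alpha,\delta$ have at most $a$ parts and $b\ge0$, then*
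$$[\sigma_{a-1}+(b^a)+2\delta:\sigma_{a-1}+(b^a)+2\alpha]=[\delta:\alpha]^\bullet.$$
*Moreover, $y_{\sigma_m+2\gamma}=\Phi_m(\dot y_\gamma,1)$ whenever $\operatorname{len}\gamma\le m+1$.*

*Proof.* In $a$ variables, the bialternant formula gives
$$s_{\sigma_{a-1}+(b^a)+2\delta}=(x_1\cdots x_a)^b\,s_{\sigma_{a-1}}\,s_\delta(x_1^2,\dots,x_a^2).$$
The module $\nabla(\sigma_{a-1})$ is simple, because $\sigma_{a-1}$ is a core. So (F3) gives the first assertion.

Every constituent of $y_{\sigma_m+2\gamma}$ has core $\sigma_m$ and at most $m+1$ rows. By Lemma 4.1 it has the form $\sigma_m+2\delta$. The second assertion is now the case $a=m+1$, $b=0$ of the first. ∎

**Lemma 4.4.** *Conditions (c) and (d) of Theorem 1 are equivalent.*

*Proof.* First let $\lambda=\langle m;\alpha,\beta\rangle$ be separated. A node $(i,j)$ of the rectangle has odd hook length $2(m+1-i-j+\alpha_i+\beta_j)+1$.

The hook lengths in the right-hand region are those of $\sigma_{a-1}+2\alpha$, whose beta-numbers are twice those of $\alpha$. So each column there either has only odd hook lengths, or has twice the hook lengths of a column of $\alpha$. Every column of $\alpha$ arises in this way. Each row of this region ends in a hook of length $1$. Thus (d) holds at the nodes of this region if and only if $\alpha$ is $p$-Carter. The lower region gives the same condition on $\beta$.

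It remains to prove that (d) forces $\lambda$ to be separated. We prove this by induction on $|\lambda|$ under the following weaker hypothesis.

(P) *Every node of even hook length lies in a row or column all of whose hook lengths are even.*

If no hook length is even, then $\lambda$ is a core and we are done. Otherwise, after conjugating if necessary, some column has only even hook lengths. Let $k$ be its length. Then $\lambda_i-i$ has constant parity for $i\le k$, and $\lambda_k-\lambda_{k+1}\ge2$.

Deleting two columns of length $k$ preserves the parities of the remaining hook lengths. So $\tilde\lambda=\lambda-(2^k)$ satisfies (P), and $\tilde\lambda=\langle m;\alpha,\beta\rangle$ with $m\ge0$ by induction. Put $b=\operatorname{len}\beta$ and $a=m+1-b$. If $k\le a$, then $\lambda=\langle m;\alpha+(1^k),\beta\rangle$.

Suppose $k>a$. Rows $a+1$ and $a+2$ of $\tilde\lambda$ have length $b$. If $a\ge1$, row $a$ has length congruent to $b$ modulo $2$. The parity condition therefore forces $a=0$ and $k=1$. Then $b\ge1$, and the first two rows of $\lambda$ have lengths $b+2$ and $b$. The node $(1,b)$ has even hook length $2\beta_b+2$, whereas $(2,b)$ and $(1,b+2)$ have odd hook lengths. This contradicts (P). ∎

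## 5. Proof of Theorem 1

The implication (b)⇒(a) follows from (F1), since the sign module is trivial. By Lemma 4.4, two implications and the decomposition formula remain.

### Proof of (c)⇒(b)

Put $a=\operatorname{len}\alpha$, $b=m+1-a$ and $\eta=\sigma_{b-1}+2\beta$. By (1) and Lemma 4.3, $y_\eta=s_\eta$. So (F2) shows that $\nabla(\eta')=T(\eta')$ is a summand of $\bigwedge^\eta E$.

For a partition $\delta$ of $|\alpha|$ with at most $a$ parts, put $\rho_\delta=\sigma_{a-1}+(b^a)+2\delta$. The rows of $\langle m;\delta,\beta\rangle$ are those of $\rho_\delta$ followed by those of $\eta'$. Put $\rho=\rho_\alpha$. It suffices to prove that $\nabla(\lambda)$ is a summand of
$$X=S^\rho E\otimes\nabla(\eta').$$

Let $\tau$ be a partition of $|\rho|$ with at most $a$ parts. It is contained in $\langle m;\delta,\beta\rangle$ only if $\tau=\rho_\delta$. The Littlewood–Richardson rule therefore gives
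$$\big\langle s_\tau s_{\eta'},\,s_{\langle m;\delta,\beta\rangle}\big\rangle=\begin{cases}1&\text{if }\tau=\rho_\delta,\\0&\text{otherwise.}\end{cases} \tag{5}$$
In particular $(X:\nabla(\lambda))=1$. In a decomposition of $X$ into indecomposables, let $W$ be the unique summand whose good filtration involves $\nabla(\lambda)$. By Krull–Schmidt, every summand of $X$ involving $\nabla(\lambda)$ has a summand isomorphic to $W$. We use two such summands.

For the first, start from $\nabla(\eta')=\nabla(\langle b-1;\varnothing,\beta\rangle)$. For $i=a,a-1,\dots,1$ in turn, tensor on the left with $S^{m+1-i+2\alpha_i}E$ and apply $\mathrm{pr}_{m+1-i}$. By (3), the resulting summand of $X$ has character $\Phi_m(h_\alpha,s_\beta)$, which involves $s_\lambda$. Hence every good filtration factor of $W$ has the form $\nabla(\langle m;\delta,\beta\rangle)$, with $\delta$ as above.

The second summand is $I(\rho)\otimes\nabla(\eta')$. By (5) and Lemma 4.3, it involves $\nabla(\langle m;\delta,\beta\rangle)$ with multiplicity
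$$[\rho_\delta:\rho]=[\delta:\alpha]^\bullet .$$
Since $\alpha$ is $p$-Carter, this is $1$ for $\delta=\alpha$ and $0$ otherwise. Therefore $W=\nabla(\lambda)$. ∎

### Proof of (a)⇒(c)

Let $\mathcal C_m$ be the class of direct sums of modules $Y(\sigma_m+2\gamma)$ with $\operatorname{len}\gamma\le m+1$. These partitions $\sigma_m+2\gamma$ are 2-regular. So (F4) and Lemma 4.3 give the following, for $\varphi\in\mathcal S_{m+1}$:

$$\text{if }M=\bigoplus_\gamma Y(\sigma_m+2\gamma)^{\oplus n_\gamma}\in\mathcal C_m\text{ and }[M]=d\,\Phi_m(\varphi,1),\text{ then }\varphi=\sum_\gamma n_\gamma\dot y_\gamma. \tag{6}$$

**Lemma 5.1.** *Let $M\in\mathcal C_m$ be an $H_r$-module with $r\ge2$, and put $N=\mathrm{pr}_m\operatorname{Res}_{H_{r-2}}M$. Then $N\in\mathcal C_m$, and $C=T_{r-1}+1$ acts as zero on $N$.*

*Proof.* We have $C^2=0$ and $BM=\ker C/\operatorname{im}C$. Write $\chi(M)=\Phi_m(\varphi,1)$. Lemma 4.1(2) and the Murnaghan–Nakayama rule give
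$$P_2^\perp\chi(M)=\Phi_m(\partial\varphi,1)=\mathrm{pr}_m\,\partial^2\chi(M).$$
By Lemma 3.1, the first equality shows that $BM\in\mathcal C_m$, because each $y_\mu$ is Schur positive and involves $s_\mu$. The second shows that $\dim BM=\dim N$.

The operator $C$ commutes with $H_{r-2}$, and $BM$ lies in the block with core $\sigma_m$. So $BM$ is the homology of $C$ on $N$. Equality of dimensions forces $CN=0$ and $N\cong BM$. ∎

Now suppose that $\mathrm{Sp}(\lambda)\in\mathcal Y$, and let $\sigma_m$ (with $m\ge0$) be the core of $\lambda$.

**Step 1: $\mathrm{Sp}(\lambda)\in\mathcal C_m$.** Specht modules are central by (F5). By Theorem 3, each summand $Y(\mu)$ satisfies $(*)$. Since $\mu$ has core $\sigma_m$, this says that $\mu=\sigma_m+2\gamma$ with $\operatorname{len}\gamma\le m+1$.

**Step 2: $\lambda$ is separated.** Suppose not. Then $\lambda\supseteq\sigma_{m+2}$ by Lemma 4.1. Consider the exact functor that restricts to $H_{|\sigma_{m+2}|}$ and then applies $\mathrm{pr}_{m+2}$. By the branching rule, it is nonzero on $\mathrm{Sp}(\tau)$ exactly when $\tau\supseteq\sigma_{m+2}$. Modules in $\mathcal C_m$ are filtered by Specht modules whose labels have at most $m+1$ rows, so the functor kills them. It does not kill $\mathrm{Sp}(\lambda)$, contradicting Step 1. Thus $\lambda=\langle m;\alpha,\beta\rangle$.

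**Step 3: separating $\alpha$ from $\beta$.** Let $R=K[[\pi]]$, and consider the Hecke algebras over $R$ with parameter $\pi-1$. Over the fraction field they are split semisimple. For a lattice $U$, put $\operatorname{ch}U=\sum_\tau c_\tau s_\tau$, where $c_\tau$ is the multiplicity of the simple module labelled by $\tau$ over the fraction field. Then $[U/\pi U]=d(\operatorname{ch}U)$. Block idempotents lift to $R$. So $\mathrm{pr}_m$ is defined on lattices, and it commutes with reduction and with $\operatorname{ch}$.

Fix $a\ge\operatorname{len}\alpha$ and $b\ge\operatorname{len}\beta$ with $a+b=m+1$. Call a pair of homogeneous elements $(\varphi,\psi)\in\mathcal S_a\times\mathcal S_b$ *realised* if there is a lattice $U$ with
$$\operatorname{ch}U=\Phi_m(\varphi,\psi),\qquad U/\pi U\in\mathcal C_m .$$
The Specht lattice of $\lambda$ realises $(s_\alpha,s_\beta)$.

We claim that if $(\varphi,\psi)$ is realised and has positive total degree, then $(\partial\varphi,\psi)$ and $(\varphi,\partial\psi)$ are realised. Let the $H_r$-lattice $U$ realise $(\varphi,\psi)$, and put $V=\mathrm{pr}_m\operatorname{Res}_{H_{r-2}}U$. Over $R$, the element $C=T_{r-1}+1$ satisfies $C^2=\pi C$. By Lemma 5.1, $CV\subseteq\pi V$ and $V/\pi V\in\mathcal C_m$. Hence $C/\pi$ is an idempotent endomorphism of the $H_{r-2}$-lattice $V$. Its image and kernel are summands of $V$, so their reductions lie in $\mathcal C_m$.

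Over the fraction field, $C/\pi$ acts as $1$ on a constituent obtained by removing a horizontal domino. It acts as $0$ on one obtained by removing a vertical domino. By Lemma 4.1(2), the image has character $\Phi_m(\partial\varphi,\psi)$ and the kernel has character $\Phi_m(\varphi,\partial\psi)$. This proves the claim.

**Step 4: $\alpha$ and $\beta$ are $p$-Carter.** By the claim, $(s_\alpha,c)$ is realised, where $c=\partial^{|\beta|}s_\beta$ is a positive integer. By (6), $c\,s_\alpha$ is a nonnegative combination of the $\dot y_\gamma$. Each $\dot y_\gamma$ is Schur positive and involves $s_\gamma$. So only $\gamma=\alpha$ occurs, and $\dot y_\alpha=s_\alpha$. By (1), $\alpha$ is $p$-Carter.

Similarly, $(c',s_\beta)$ is realised for a positive integer $c'$. By (4), the same argument applies to $\beta$. This proves (c).

**The decomposition.** By (4), $[\mathrm{Sp}(\lambda)]=d\,\Phi_m(s_\alpha s_\beta,1)$. By Step 1, (6) and (1), the multiplicities $n_\gamma$ of $Y(\sigma_m+2\gamma)$ in $\mathrm{Sp}(\lambda)$ satisfy
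$$\sum_\gamma n_\gamma\dot y_\gamma=s_\alpha s_\beta=\dot y_\alpha\dot y_\beta. \tag{7}$$
This is the stated formula. ∎

## 6. Proof of Theorem 2

For a prime $p$, call a pair of nonempty partitions $(\alpha,\beta)$ *uniform* if all Schur constituents of $s_\alpha s_\beta$ have the same multiset of residues modulo $p$. Uniformity is preserved by interchanging $\alpha$ and $\beta$, and by conjugating both.

It is also preserved by deleting the first rows of both, provided both remain nonempty. Indeed, if $\gamma$ occurs in the smaller product, then $(\alpha_1+\beta_1,\gamma_1,\gamma_2,\dots)$ occurs in $s_\alpha s_\beta$. To see this, increase the entries of a Littlewood–Richardson tableau by one and add a top row of $\beta_1$ ones. By conjugation, the same holds for deleting first columns.

**Lemma 6.1.** *If $(\alpha,\beta)$ is uniform and $|\alpha|,|\beta|\ge2$, then both partitions are rectangles. If $p$ is odd, one is a single row and the other a single column.*

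*Proof.* **(i)** *If $(\alpha,(v))$ is uniform and $v\ge2$, then $\alpha$ is a rectangle, and $\alpha_1=1$ or $p=2$.*

Add $v-2$ nodes to the first row of $\alpha$. We compare ways of adding two further nodes to complete a horizontal strip. Adding both to row 1 gives residues $\{t,t+1\}$, say. Adding one to row 1 and one elsewhere shows that every addable node of $\alpha$ below row 1 has residue $t+1$.

If there were two such nodes, adding both would give $\{t+1,t+1\}$. So there is only one, and $\alpha$ is a rectangle. If $\alpha_1\ge2$, we may add both nodes to the first empty row. This gives $\{t+1,t+2\}$, so $p=2$.

**(ii)** *If $\alpha_1\ge2$ and $\beta=(x,1^k)$ with $x\ge2$ and $k\ge1$, then $(\alpha,\beta)$ is not uniform.*

Form $\tau$ from $\alpha$ by adding $x-1$ nodes to row 1 and $k$ nodes to column 1. Let $P,Q,N$ be the addable nodes of $\tau$ in row 1, column 1 and column 2. Let $P^-$ be the last node in row 1 of $\tau$. Consider the four partitions
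$$\tau+P,\qquad\tau+Q,\qquad\tau+N,\qquad\tau+Q+N-P^- .$$
Their skew Schur functions over $\alpha$ contain, respectively,
$$h_xe_k,\qquad h_{x-1}e_{k+1},\qquad h_{x-1}s_{(2,1^{k-1})},\qquad h_{x-2}s_{(2,1^k)}.$$
Each of these involves $s_\beta$, by Pieri's rule. So all four partitions occur in $s_\alpha s_\beta$. If the pair were uniform, the first three would show that $P,Q,N$ have the same residue. The fourth would show that $P^-$ has that residue too. This is impossible, since $P^-$ is adjacent to $P$.

**(iii)** *If $\alpha$ is not a rectangle and $|\beta|\ge2$, then $(\alpha,\beta)$ is not uniform.*

Use induction on $|\alpha|+|\beta|$. If $\beta$ is a hook, apply (i), its conjugate, or (ii). Otherwise $\beta\supseteq(2,2)$. If $\alpha$ is a hook, apply (ii) with the roles interchanged.

In the remaining case both partitions contain $(2,2)$. Deleting either the first row or the first column of $\alpha$, suitably chosen, leaves a non-rectangle. The same deletion leaves at least two nodes of $\beta$, so induction applies.

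By (iii) and symmetry, both partitions in the lemma are rectangles. Let $p$ be odd. If both had at least two columns, we could delete first rows until one was a single row, contradicting (i). So one is a single column. By conjugation, one is a single row. Since both have size at least $2$, these are different members of the pair. ∎

*Proof of Theorem 2.* By Theorem 1 and (7), we must find the $p$-Carter pairs for which $s_\alpha s_\beta$ is a single $\dot y_\gamma$. The least constituent of $s_\alpha s_\beta$ in dominance order is $\alpha\cup\beta$. So $\dot y_{\alpha\cup\beta}$ always occurs in (7), which identifies the Young module.

If one partition is empty, we are in case 1, by (1). Assume both are nonempty. If $p=0$, then $\dot y_\gamma=s_\gamma$, while the product has the distinct constituents $\alpha+\beta$ and $\alpha\cup\beta$. So assume $p>0$. By (F2), the pair must be uniform.

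Suppose that $\beta=(1)$. Uniformity says that all addable nodes of $\alpha$ have the same residue. Conversely, assume this. Since $\alpha$ is $p$-Carter, $\dot Y(\alpha)$ is a simple Specht module [M, Chapter 5]. Its induction to $\mathfrak S_{|\alpha|+1}$ lies in one block. By Kleshchev's branching theorem [K, §11.2], each nonzero block component of the module induced from a simple $K\mathfrak S_n$-module to $\mathfrak S_{n+1}$ is indecomposable. This gives case 2.

We may now assume $|\alpha|,|\beta|\ge2$ and apply Lemma 6.1.

If $p$ is odd, we may take $\alpha=(u)$ and $\beta=(1^v)$. The Carter condition says that $v<p$. We have
$$s_\alpha s_\beta=s_{(u+1,1^{v-1})}+s_{(u,1^v)},$$
so uniformity means $p\mid u+v$. If this holds, the first column of $(u,1^v)$ contains hook lengths $u+v$ and $1$, so $(u,1^v)$ is not $p$-Carter. By (1), $\dot y_{(u,1^v)}$ must then be the whole product. This argument is also valid for $u=1$ or $v=1$, and gives case 3.

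If $p=2$, then $\alpha$ and $\beta$ are 2-regular rectangles. So we may take $\alpha=(u)$ and $\beta=(v)$ with $u\ge v$. For any $u\ge v\ge1$ and $0\le j\le v$, the coefficient of $\dot y_{(u+j,v-j)}$ in $h_uh_v$ is $\dim\dot L(u+j,v-j)^{(u,v)}$, by (F1). By Steinberg's theorem for $\mathrm{GL}_2$ and Lucas's theorem, this is nonzero exactly when
$$\binom{u-v+2j}{j}\ \text{ is odd}.$$

If $u=v$, this never happens for $j>0$. Otherwise let $2^t$ be the largest power of $2$ dividing $u-v$. For $0<j<2^t$, the lowest nonzero binary digit of $j$ is absent from $u-v+2j$, so the binomial coefficient is even. For $j=2^t$ it is odd. Hence $h_uh_v=\dot y_{(u,v)}$ exactly when $u=v$ or $2^t>v$. This is case 4. ∎
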